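\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Exact kinematic mass corrections for unpolarized semi-inclusive deep inelastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For \emph{inclusive} deep inelastic scattering the target mass corrections are known to all orders in $M^2/Q^2$ and in the strong coupling. For \emph{semi-inclusive} scattering there are competing leading-order prescriptions, and it has been argued that a consistent, gauge-invariant treatment is impossible. We define the kinematic corrections by requiring consistency with mixtures of targets and with decays of the detected hadron, and show that exactly one formula for the $z_h$-distributions meets these requirements. It is gauge invariant, exact in both masses and valid at every order in $\alpha_s$, and its inclusive counterpart is the Georgi--Politzer formula. At order $1/Q^2$ the mass of the detected hadron drops out, while the target mass correction is fixed by the massless structure functions and three of their transverse momentum moments. We give the next-to-leading-order kernels explicitly. We also prove a lower bound on the terms omitted by the hadron-mass shift of the Bjorken variable that has been used to compare HERMES and COMPASS multiplicities.
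\end{abstract}

\maketitle

\section{Introduction}

Target mass corrections (TMC) for inclusive deep inelastic scattering (DIS) were first obtained from the operator product expansion (OPE), by Nachtmann \cite{Nachtmann} and by Georgi and Politzer \cite{GP}. They are the mass dependence carried by the twist-two operators, and the formula expressing them through the massless structure functions holds at every order in $\alpha_s$ \cite{Schienbein}. Ellis, Furmanski and Petronzio \cite{EFP} recovered the lowest-order result from on-shell quarks with transverse momentum. D'Alesio, Leader and Murgia (DLM) \cite{DLM} extended this method to polarized scattering.

In semi-inclusive DIS (SIDIS) there is a second mass, that of the detected hadron, and there is no local OPE. Hadron mass corrections (HMC) have therefore been introduced by rescaling the arguments of the leading-order parton densities and fragmentation functions \cite{Albino,AHM}. Guerrero, Ethier, Accardi, Casper and Melnitchouk (GEACM) \cite{GEACM} give the fragmenting quark a virtuality of order $M_h^2/z_h$, which shifts the argument of the parton density.

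Christova and Leader (CL) \cite{CL} objected that this treatment drops terms as large as those it keeps. They found that, with the missing terms restored, the handbag diagram is gauge invariant only if the two quarks have equal virtualities, which is incompatible with a massless initial quark. They concluded that kinematic HMC cannot be derived consistently. Guerrero and Accardi \cite{GA} replied that the truncated GEACM tensor does satisfy the Ward identity and that the remainder is of higher twist. They left the extension beyond leading order open.

More recently, gauge-invariant power corrections at small transverse momentum have been derived by Pilo\~neta and Vladimirov \cite{PV} and by Balitsky and Prokudin \cite{BP}. Both calculations set the two hadron masses to zero in the hadronic tensor. Thus, although massless SIDIS is known at two loops \cite{NNLO} and beyond \cite{N3LO}, we know of no semi-inclusive counterpart of the Georgi--Politzer formula.

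We derive one here. The first task is to say what ``kinematic'' means without an OPE, and we do so in Sec.~\ref{Def}. Section~\ref{Thm} shows that the definition has exactly one solution. The structure functions are worked out in Sec.~\ref{SF}: exactly in the masses, then to order $1/Q^2$, and explicitly at next-to-leading order (NLO). In Sec.~\ref{Shift} we return to the GEACM formula and turn the objection of CL into an inequality. The only dynamical input is ordinary collinear factorization for massless hadrons.

\section{Notation and conventions}

We consider $e+N(P)\to e+h(P_h)+X$, with an unpolarized target of mass $M$, a detected hadron of mass $M_h$ and a photon of momentum $q$. We use
\beq
Q^2=-q^2,\qquad \nu=\frac{P\cdot q}{M},\qquad x=\frac{Q^2}{2M\nu},\qquad z_h=\frac{P\cdot P_h}{P\cdot q},
\eeq
together with
\beq
\mu=\frac{M^2}{Q^2},\qquad r=\sqrt{1+4x^2\mu},\qquad \xi=\frac{2x}{1+r},
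\eeq
\beq\label{zplus}
z_+=\frac{z_h}{2}\left(1+\sqrt{1-\frac{4x^2M^2M_h^2}{z_h^2Q^4}}\right),\qquad \zeta_h=\frac{\xi}{x}\,z_+ .
\eeq
Here $\xi$ is the Nachtmann variable and $\zeta_h$ is the fragmentation variable of GEACM.

The hadronic tensor, integrated over the direction of the hadron in the target rest frame, is
\beq\label{Wdef}
\frac{dW^{\mu\nu}}{dz_h}=-g_\perp^{\mu\nu}F_T+L^\mu L^\nu F_L .
\eeq
The tensor $g_\perp$ projects out $P$ and $q$, and $L$ is the unit timelike vector along $P+(P\cdot q/Q^2)\,q$. The normalization is the usual covariant one, in which $F_T=F_1$ and $F_L=r^2F_2/(2x)-F_1$.

To compare different targets we shall measure energies in an arbitrary fixed frame, with four-velocity $u$. For a momentum $K$ with components $(E_K,\mathbf K)$ in this frame, put
\beq\label{omega}
\omega_K=\tfrac12\left(E_K+|\mathbf K|\right),\qquad\text{so that}\qquad E_K=\omega_K+\frac{K^2}{4\omega_K}.
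\eeq
We write $S^{\mu\nu}(\omega)$ for the energy spectrum $dW^{\mu\nu}/dE_h$, regarded as a function of $\omega=\omega_{P_h}$. No Jacobian is included. For $u=P/M$ we have
\beq\label{rest}
\frac{dW^{\mu\nu}}{dz_h}=\nu\,S^{\mu\nu}(\nu z_+).
\eeq

The parton densities $f_a$ and fragmentation functions $D_b$ are the standard $\overline{\rm MS}$ ones \cite{CS,Collins}, at a fixed scale. In the proofs they are arbitrary smooth functions, vanishing for arguments $\ge1$ and growing, with their derivatives, at most as a power at the origin. The final formulae extend by continuity to the usual power-like endpoints. Tensors are understood to be smeared smoothly in $q$ and $\omega$. The Mellin convolution is $(A\otimes B)(z)=\int (dy/y)\,A(y)B(z/y)$.

\section{Expression for the SIDIS hadronic tensor in the absence of masses}

For a target with null momentum $p$ and a massless detected particle, collinear factorization \cite{Collins} gives
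\beq\label{S0}
S_0^{\mu\nu}(\omega;p)=\sum_{a,b}\int_0^1\frac{d\eta}{\eta}\,f_a(\eta)\int_0^1\frac{dz}{z}\,D_b(z)\;\hat s_{ab}^{\mu\nu}(\omega/z;\eta p).
\eeq
Here $\hat s_{ab}(\omega;k)$ is the collinearly subtracted energy spectrum of parton $b$ in the scattering of the photon on parton $a$ of momentum $k$. It is computed on shell, so that $q_\mu\hat s^{\mu\nu}_{ab}=0$ at every order. It vanishes unless $2k\cdot q\ge Q^2$.

We shall use Eq.~(\ref{S0}) only for $\omega>u\cdot p$. This excludes the target fragmentation region: if $P_h=sp$ with $s>1$, the unobserved system would have $(p+q-P_h)^2=-Q^2-2(s-1)\,p\cdot q<0$.

We also need the same tensor differentially. Define
\beq
x_0=\frac{Q^2}{2p\cdot q},\qquad k=x_0p,\qquad k'=k+q,\qquad T=\frac{k+k'}{Q},
\eeq
so that $k^2=k'^2=0$, $2k\cdot k'=Q^2$ and $T^2=1$. The detected momentum can be written as
\beq\label{Ph}
P_h=z\left(k'+w^2k+Qw\,X\right).
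\eeq
Here $X$ is a unit spacelike vector orthogonal to $k$ and $k'$, with azimuth $\phi$, and $w=P_{h\perp}/(zQ)$. If $Y$ is the second transverse unit vector, the symmetric part of the tensor is
\begin{align}
\frac{2\pi\,dW_0^{\mu\nu}}{dz\,dw^2\,d\phi}={}&H_T\,(X^\mu X^\nu+Y^\mu Y^\nu)+H_L\,T^\mu T^\nu\nonumber\\
&-H_1\,(T^\mu X^\nu+X^\mu T^\nu)+H_2\,(X^\mu X^\nu-Y^\mu Y^\nu).\label{H}
\end{align}
Up to a common normalization, the $H_i(x_0,z,w)$ are the familiar $F_{UU,T}$, $F_{UU,L}$, $F_{UU}^{\cos\phi}$ and $F_{UU}^{\cos2\phi}$ of massless perturbation theory. They are distributions at $w=0$. Their moments will be denoted by
\beq
H_i^{(n)}(x_0,z)=\int dw^2\,w^nH_i(x_0,z,w).
\eeq
Thus $H_T^{(0)}$ and $H_L^{(0)}$ are the ordinary massless SIDIS structure functions. At lowest order only $H_T$ is non-zero:
\beq\label{Born}
H_T=\tfrac12\sum_ae_a^2\,f_a(x_0)D_a(z)\,\delta(w^2),
\eeq
where the sum runs over quarks and antiquarks.

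\section{\label{Def}What is a kinematic correction?}

A kinematic formula should know nothing about the two hadrons except their momenta, their masses, and the functions $f_a$ and $D_b$. There are two operations whose effect on these data, and on the true cross-section, is known exactly.

\subsection{Mixing targets}

For any future-directed null vector $n$, the Fourier transform of the twist-two light-ray operator along $n$ has the expectation value $f_a(\ell/n\cdot P)$, where $\ell>0$ is the light-cone momentum of the parton \cite{CS}. Now take an incoherent mixture of targets $(P,f)$, with bounded momenta and with weights $dm$. Expectation values add. The hadronic tensor of the mixture is therefore $\int dm\,S$, and its twist-two content is
\beq\label{content}
\varphi_a(n,\ell)=\int dm\;f_a\!\left(\frac{\ell}{n\cdot P}\right).
\eeq
We take the small-$x$ bounds on the $f_a$ to be uniform over the mixture. A quantity built from twist-two operators with target-independent coefficients, such as the twist-two term of the OPE, cannot distinguish two mixtures with the same $\varphi_a$.

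\subsection{Letting the detected hadron decay}

Let a long-lived particle $R$ of mass $M_R$ decay isotropically, giving a particle $h$ with energy $E^*$ and momentum $p^*>0$ in the rest frame of $R$. Put
\beq
y_\pm=\frac{E^*\pm p^*}{M_R}\le1,\qquad \Gamma(y)=\frac{\theta(y_-<y<y_+)}{y_+-y_-},
\eeq
and note that $y_+y_-=M_h^2/M_R^2$. For any null $n$, the fraction $n\cdot P_h/n\cdot P_R$ has the distribution $\Gamma$. Fragmentation functions are number densities in light-cone momentum, so those of the decay product are
\beq\label{Ddecay}
D_b^h=\Gamma\otimes D_b^R .
\eeq

The energy spectra obey the same relation:
\beq\label{Sdecay}
S_h(\omega)=\int\frac{dy}{y}\,\Gamma(y)\,S_R(\omega/y)\qquad\text{for }\omega>M_R/2 .
\eeq
To see this, note that a parent with energy $E_R$ and momentum $p_R$ gives a flat distribution in $E_h$, of height $1/[p_R(y_+-y_-)]$. Its endpoints are
\beq
\frac{E_RE^*\pm p_Rp^*}{M_R}=y_\pm\,\omega_R+y_\mp\frac{M_R^2}{4\omega_R}.
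\eeq
By Eq.~(\ref{omega}), $\omega$ then runs from the larger of $y_-\omega_R$ and $y_+M_R^2/(4\omega_R)$ up to $y_+\omega_R$. Since $\omega_R\ge M_R/2$, the second lower limit never exceeds $M_R/2$. For $\omega>M_R/2$ the condition is therefore just $y_-<\omega/\omega_R<y_+$. Equation~(\ref{Sdecay}) follows on using $dE_R/p_R=d\omega_R/\omega_R$.

Any isotropic decay is a superposition of decays of this kind. Equations~(\ref{Ddecay}) and (\ref{Sdecay}) hold whatever the mechanism that produces $R$.

\subsection{The definition}

By a \emph{kinematic rule} we mean any formula giving $S^{\mu\nu}(\omega)$, for $\omega>\max(\omega_P,M_h/2)$, in terms of $q$, $u$, $P$, $M_h$, $f_a$ and $D_b$. It must be defined for all masses and input functions, and satisfy three conditions.
\begin{enumerate}
\item[(A)] For $M=M_h=0$ it is Eq.~(\ref{S0}).
\item[(B)] It gives the same $\int dm\,S$ for any two mixtures with the same $\varphi_a$, when $\omega>\omega_P$ for all their members.
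\item[(C)] If the fragmentation functions of $R$ and $h$ are related by Eq.~(\ref{Ddecay}), the spectra it assigns to them obey Eq.~(\ref{Sdecay}), for $\omega>\max(\omega_P,M_R/2)$.
\end{enumerate}
We do not assume linearity, gauge invariance or any diagrammatic form. The difference between the true tensor and the rule will be called \emph{dynamical}.

Condition (B) is the property that singles out the TMC in inclusive DIS. Condition (C) says that a decay, occurring long after the scattering, cannot create a dynamical correction where there was none. It is also a practical requirement, since measured hadron samples contain decay products.

\section{\label{Thm}The exact mass corrections: a simple demonstration}

For $M>0$, let $\langle\cdots\rangle$ denote the uniform average over the null vectors which, in the target rest frame, have the form
\beq\label{sphere}
p=\tfrac12M\,(1,\hat{\mathbf p}),\qquad |\hat{\mathbf p}|=1 .
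\eeq

\medskip\noindent
\textbf{Theorem.} \emph{At every order in $\alpha_s$ there is exactly one kinematic rule. For $M=0$ it is $S_0(\omega;P)$, and for $M>0$ it is}
\beq\label{master}
S^{\mu\nu}(\omega)=\left\langle\left(1+p\cdot\frac{\partial}{\partial p}\right)S_0^{\mu\nu}(\omega;p)\right\rangle .
\eeq
\emph{It contains $M_h$ only through the definition of $\omega$, and it satisfies $q_\mu S^{\mu\nu}=0$.}

\medskip
The largest value of $u\cdot p$ on the sphere (\ref{sphere}) is $\omega_P$, so Eq.~(\ref{S0}) is used only where it applies. We prove uniqueness first, one mass at a time, and then existence.

\emph{The target mass.} Take $M_h=0$ and define
\beq
\tilde f_a(\eta)=f_a(\eta)-\eta f_a'(\eta).
\eeq
For any null $n$, the ratio $s=n\cdot p/n\cdot P$ is uniformly distributed on $[0,1]$. Hence, with $\eta=\ell/n\cdot P$,
\beq\label{same}
\left\langle\tilde f_a\!\left(\frac{\ell}{n\cdot p}\right)\right\rangle=\int_0^1ds\,\frac{d}{ds}\big[s\,f_a(\eta/s)\big]=f_a(\eta).
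\eeq
The massive target thus has the same twist-two content as an isotropic mixture of massless targets with densities $\tilde f_a$. By (A) and (B), $S$ is the average of Eq.~(\ref{S0}) with $f_a$ replaced by $\tilde f_a$. Replacing $p$ by $sp$ in Eq.~(\ref{S0}) is equivalent to replacing $f_a(\eta)$ by $f_a(\eta/s)$. The operator $1+p\cdot\partial/\partial p$ therefore turns $f_a$ into $\tilde f_a$, and Eq.~(\ref{master}) follows for $M_h=0$.

\emph{The mass of the detected hadron.} Write $S[m,D]$ for the spectrum assigned to a particle of mass $m$ with fragmentation functions $D$. Apply (C) to the decay of this particle into two massless ones, for which $\Gamma=1$ on $(0,1)$ \emph{whatever the value of $m$}. This gives
\beq
\int_\omega^\infty\frac{d\omega'}{\omega'}\,S[m,D](\omega')=S[0,\Gamma\otimes D](\omega)=\int_\omega^\infty\frac{d\omega'}{\omega'}\,S[0,D](\omega').
\eeq
The second equality holds because $S[0,D]$, which we have just determined, is a Mellin convolution in $D$. Differentiating, we find $S[m,D]=S[0,D]$ for $\omega>\max(\omega_P,m/2)$. This proves uniqueness.

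\emph{Existence.} Condition (A) holds by construction. Condition (C) holds because the rule is a convolution in $D$, independent of $M_h$, and convolutions commute.

For (B), observe that the rule gives for any mixture
\beq\label{Pi}
\int dm\,S=\sum_{a,b}\int d\Pi_a(k)\int\frac{dz}{z}\,D_b(z)\,\hat s_{ab}(\omega/z;k),
\eeq
where $\Pi_a$ is a signed measure with bounded support on the light cone. A massive member contributes $\langle\tilde f_a(\eta)\,d\eta/\eta\rangle$ at $k=\eta p$, and a massless one contributes $f_a(\eta)\,d\eta/\eta$ at $k=\eta P$. By Eq.~(\ref{same}),
\beq
\int d\Pi_a(k)\,(n\cdot k)^j=\int_0^\infty d\ell\;\ell^{\,j-1}\varphi_a(n,\ell)
\eeq
for all integers $j\ge j_0$, with $j_0$ large enough for convergence.

Let $\Delta\Pi_a$ be the difference of the measures of two mixtures with equal $\varphi_a$. The tensor $\int d\Delta\Pi_a\,k^{\mu_1}\cdots k^{\mu_j}$ is symmetric, and it is traceless because $k^2=0$. Its contraction with $n_{\mu_1}\cdots n_{\mu_j}$ vanishes for every null $n$. A symmetric traceless tensor with this property is zero.

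All polynomial moments of the finite measure $(u\cdot k)^{j_0}\Delta\Pi_a$ therefore vanish. By the Weierstrass theorem, $\Delta\Pi_a=0$ away from $k=0$. Since $\hat s_{ab}$ vanishes near $k=0$, Eq.~(\ref{Pi}) is the same for the two mixtures, and (B) holds.

Finally, Eq.~(\ref{master}) is a linear operation on $S_0$ at fixed $q$. It inherits the Ward identity of $S_0$, and also its independence of the factorization scale. This completes the proof.

\medskip
Some of the ingredients are old. The function $\tilde f/\eta^2$ is the on-shell quark distribution of Ref.~\cite{EFP} and of DLM, and it also appears in the covariant parton model \cite{Zavada}. Equation~(\ref{master}) has the form of Kirchhoff's solution of the wave equation, which leading-twist projections are known to obey \cite{BB}. Recovering a parent spectrum from its decay photons goes back to early work on the $\pi^0$ \cite{CHK}. What the theorem adds is that these steps are forced, that they can be combined, and that they do not require the coupling to be switched off.

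The restriction $\omega>M_R/2$ in (C) cannot be dropped. The complete spectrum of a massless decay product is symmetric under $\omega\to M_R^2/(4\omega)$, and a non-zero function independent of $M_R$ and vanishing at large $\omega$ cannot have this symmetry for every $M_R$. In the target rest frame the condition $\omega>\omega_P$ reads $z_+>xM^2/Q^2$.

\section{\label{SF}Expressions for the structure functions}

\subsection{Exact in the masses}

We now take $u=P/M$ and carry out the average. Let $\theta$ be the angle between $\hat{\mathbf p}$ and $\mathbf q$, and let $t$ be the value of $x_0$ for the vector (\ref{sphere}). Since $|\mathbf q|=r\nu$,
\beq
\frac1t=\frac{1-r\cos\theta}{2x},\qquad \frac{d\cos\theta}{2}=\frac xr\,\frac{dt}{t^2}.
\eeq
Only the range $\xi\le t\le1$ contributes.

From $P\cdot p=M^2/2$ we obtain $2P\cdot k=Q^2\beta/x$ and $2P\cdot k'=Q^2(1+\beta)/x$, where $\beta=xt\mu$. The condition $P^2=M^2$ then fixes the component of $P$ transverse to $k$ and $k'$. Its length is $Q\sigma/x$, with
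\beq
\sigma^2=\beta(1+\beta)-x^2\mu .
\eeq
At $t=\xi$ we have $\sigma=0$, $1+\beta=x/\xi$ and $1+2\beta=r$. Measuring $\phi$ from this transverse component,
\beq\label{PT}
P\cdot T=\frac{Q}{2x}(1+2\beta),\qquad P\cdot X=-\frac{Q\sigma}{x}\cos\phi,\qquad (P\cdot Y)^2=\frac{Q^2\sigma^2}{x^2}\sin^2\phi .
\eeq
The massless particle of Eq.~(\ref{Ph}) then has energy $\nu z\lambda$, where
\beq\label{lambda}
\lambda=1+\beta(1+w^2)-2\sigma w\cos\phi .
\eeq
By Eq.~(\ref{rest}) we must set $z\lambda=z_+$.

The contractions of Eq.~(\ref{Wdef}) with $-g_{\mu\nu}$ and with $4x^2P_\mu P_\nu/Q^2$ are
\beq
\mathcal F_1=2F_T-F_L,\qquad \mathcal F_2=r^2F_L .
\eeq
The same contractions of Eq.~(\ref{H}), taken at fixed $z_+$, are
\begin{align}
G_1(x_0,t)&=\int dw^2\int_0^{2\pi}\frac{d\phi}{2\pi\lambda}\,\big[2H_T-H_L\big],\label{G1}\\
G_2(x_0,t)&=\int dw^2\int_0^{2\pi}\frac{d\phi}{2\pi\lambda}\,\big[(1+2\beta)^2H_L+4\sigma^2(H_T+H_2\cos2\phi)\nonumber\\
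&\hspace{5cm}+4\sigma(1+2\beta)H_1\cos\phi\big],\label{G2}
\end{align}
with $H_i=H_i(x_0,z_+/\lambda,w)$. The argument $t$ enters only through $\beta$ and $\sigma$. Both functions are even in $\sigma$, and so are regular at $t=\xi$.

Rescaling $p$ changes $x_0$ but leaves $k$, $k'$, $z$ and $w$ unchanged. Hence $p\cdot\partial/\partial p$ acts as $-x_0\,\partial/\partial x_0$, and Eq.~(\ref{master}) becomes
\beq
\mathcal F_i=\frac xr\int_\xi^1\frac{dt}{t^2}\left[\left(1-x_0\frac{\partial}{\partial x_0}\right)G_i(x_0,t)\right]_{x_0=t}.
\eeq
The integrand equals $-\frac{d}{dt}[G_i(t,t)/t]+t^{-1}\partial_tG_i(x_0,t)|_{x_0=t}$, and $G_i$ vanishes at $x_0=1$. We arrive at our main formula,
\beq\label{main}
\boxed{\;\mathcal F_i(x,z_h)=\frac{x}{r\xi}\,G_i(\xi,\xi)+\frac xr\int_\xi^1\frac{dt}{t}\,\frac{\partial G_i(x_0,t)}{\partial t}\bigg|_{x_0=t}\;}
\eeq
It is exact in $M$ and $M_h$, at every order in $\alpha_s$.

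As a check, apply the same steps to inclusive DIS. There is then no $\lambda$, $H_1$ or $H_2$, and $H_{T,L}$ become the massless inclusive functions $F^0_{T,L}$. Using $F_T^0+F_L^0=F_2^0/(2t)$ and $\partial_t\sigma^2=x\mu(1+2\beta)$, we find
\begin{align}
2F_T-F_L&=\frac{x}{r\xi}\,\big[2F_T^0(\xi)-F_L^0(\xi)\big],\\
F_L&=\frac{x}{r\xi}\,F_L^0(\xi)+\frac{2x^2\mu}{r^3}\int_\xi^1\frac{dt}{t^2}\,\big[r+2x\mu(t-\xi)\big]F_2^0(t).
\end{align}
These are the Georgi--Politzer relations, in their all-order form \cite{Schienbein}.

For SIDIS at lowest order we insert Eq.~(\ref{Born}). With $\mathcal D_a(t)=(1+\beta)^{-1}D_a\big(z_+/(1+\beta)\big)$,
\begin{align}
2F_T-F_L&=\frac1r\sum_ae_a^2\left[f_a(\xi)D_a(\zeta_h)+x\int_\xi^1\frac{dt}{t}\,f_a(t)\,\frac{\partial\mathcal D_a}{\partial t}\right],\label{LO1}\\
F_L&=\frac{2x}{r^3}\sum_ae_a^2\int_\xi^1\frac{dt}{t}\,f_a(t)\,\frac{\partial(\sigma^2\mathcal D_a)}{\partial t}.\label{LO2}
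\end{align}
The first term contains the light-cone variables of Refs.~\cite{Albino,AHM,GEACM}, but with no hadron-mass shift of $\xi$. The integrals are absent from those treatments, and they contribute already at order $M^2/Q^2$.

\subsection{To order $1/Q^2$}

This is the accuracy sought by CL. Equation~(\ref{zplus}) gives $z_+=z_h+O(M^2M_h^2/Q^4)$, so that \emph{at fixed $x$ and $z_h$ there is no kinematic correction of order $M_h^2/Q^2$, at any order in $\alpha_s$.}

For the target mass, put $\epsilon=x^2M^2/Q^2$ and introduce the commuting operators
\beq
N=-x\frac{\partial}{\partial x},\qquad \frac1N\,H=\int_x^1\frac{dt}{t}\,H(t),\qquad JH=-\frac{\partial}{\partial z}\,(zH).
\eeq
They become numbers on taking the moments $\int dx\,x^{N-1}\int dz\,z^J$. Since $\lambda^{-1}H(z/\lambda)=\lambda^JH(z)$, the azimuthal averages needed are
\begin{align}
\int\frac{d\phi}{2\pi}\,\lambda^J&=1+J\beta(1+w^2)+J(J-1)\sigma^2w^2+O(\mu^2),\\
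\int\frac{d\phi}{2\pi}\,\lambda^J\sigma\cos\phi&=-J\sigma^2w+O(\mu^2).
\end{align}
The $H_2$ term starts at order $\mu^2$.

In the first term of Eq.~(\ref{main}) we have $\sigma=0$ and, to first order, $\beta=\epsilon$, $\xi=x(1-\epsilon)$ and $x/(r\xi)=1-\epsilon$. In the second term $\partial_t\beta=\partial_t\sigma^2=x\mu$ to this order, so the derivatives of the two averages are $x\mu(J+J^2w^2)$ and $-x\mu Jw$. Collecting terms,
\beq\label{first}
F_T=H_T^{(0)}+\epsilon\,(U_T+2V),\qquad F_L=H_L^{(0)}+\epsilon\,(U_L+4V),
\eeq
up to $O(1/Q^4)$, where
\begin{align}
U_i&=\left(N+J-1+\frac JN\right)H_i^{(0)}+J\left(1+\frac JN\right)H_i^{(2)},\label{U}\\
V&=\frac1N\left(H_T^{(0)}+H_L^{(0)}-JH_1^{(1)}\right).\label{V}
\end{align}
All functions are evaluated at $(x,z_h)$.

The terms without $J$ are those of inclusive DIS. The others arise because $z_h$ is defined with the target momentum, whose direction differs from that of the incoming parton. Beyond leading order the TMC therefore involve $H_T^{(2)}$, $H_L^{(2)}$ and $H_1^{(1)}$ as well as the integrated structure functions.

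\subsection{At next-to-leading order}

The functions $H_{T,L}^{(0)}$ are known \cite{AEMP}. For $w>0$, the $O(\alpha_s)$ results of Refs.~\cite{Mendez,BBDM} read, in our normalization,
\begin{align}
H_i={}&\frac{\alpha_s}{4\pi}\sum_ae_a^2\int_{x_0}^1\frac{d\chi}{\chi}\int_z^1\frac{d\tau}{\tau}\;\delta\!\left(w^2-\frac{\bar\chi\bar\tau}{\chi\tau}\right)\nonumber\\
&\times\left[f_a\,D_a\,c_i^{q\to q}+f_a\,D_g\,c_i^{q\to g}+f_g\,D_a\,c_i^{g\to q}\right].\label{NLO}
\end{align}
Here $\bar\chi=1-\chi$ and $\bar\tau=1-\tau$. The densities are taken at $x_0/\chi$ and the fragmentation functions at $z/\tau$. The moment $H_i^{(n)}$, for $n>0$, is obtained by deleting the $\delta$-function and replacing $c_i$ by $w^nc_i$. The kernels for Eqs.~(\ref{U}) and (\ref{V}) are then as follows.

For $q\to q$,
\begin{gather}
w^2c_T=C_F\,\frac{1+\chi^2\tau^2+\bar\chi^2\bar\tau^2}{\chi\tau},\qquad w^2c_L=4C_F\,\bar\chi\bar\tau,\nonumber\\
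wc_1=-2C_F\,(\chi\tau+\bar\chi\bar\tau).
\end{gather}
For $q\to g$,
\begin{gather}
w^2c_T=C_F\,\frac{\bar\tau\,(1+\chi^2\bar\tau^2+\bar\chi^2\tau^2)}{\chi\tau^2},\qquad w^2c_L=4C_F\,\frac{\bar\chi\bar\tau^2}{\tau},\nonumber\\
wc_1=2C_F\,\frac{\bar\tau\,(\chi\bar\tau+\bar\chi\tau)}{\tau}.
\end{gather}
For $g\to q$,
\begin{gather}
w^2c_T=T_R\,\frac{\bar\chi\,(\chi^2+\bar\chi^2)(\tau^2+\bar\tau^2)}{\chi\tau^2},\qquad w^2c_L=8T_R\,\frac{\bar\chi^2\bar\tau}{\tau},\nonumber\\
wc_1=-2T_R\,\frac{\bar\chi\,(\chi-\bar\chi)(\tau-\bar\tau)}{\tau}.
\end{gather}
In every channel $c_2=c_L/2$. As usual, $C_F=4/3$ and $T_R=1/2$. All these kernels are finite at $\chi=1$ and $\tau=1$, so no new subtraction is needed.

The same input determines the NLO result exactly in the masses. In Eqs.~(\ref{G1}) and (\ref{G2}), write $\lambda^{-1}H(z_+/\lambda)=\lambda^JH(z_+)$ and split each azimuthally averaged weight into its value at $w=0$ and a remainder. The first part acts on $H_{T,L}^{(0)}$. The remainder is $O(w^2)$, or $O(w)$ when it multiplies $H_1$, and its integral with Eq.~(\ref{NLO}) converges.

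\section{\label{Shift}The GEACM formula and its omitted terms}

GEACM evaluate the parton density at $\xi_h=\xi\,[1+M_h^2/(\zeta_hQ^2)]$ \cite{GEACM,GA}. To order $1/Q^2$ their $F_T$ is a convolution in $D$ that does not depend on $M_h$, plus
\beq
\delta_h(z)=\frac{M_h^2}{2zQ^2}\sum_ae_a^2\,xf_a'(x)\,D_a^h(z).
\eeq
By the theorem, this term is not kinematic in our sense. We now bound the error of the formula in a way that does not depend on our definition.

Let $\Delta_h$ be the true $F_T$ minus the GEACM value. Apply the formula both to a spinless particle $R$ and to its decay products $h$. Equation~(\ref{Ddecay}) implies
\beq
\delta_h(z)=\int\frac{dy}{y}\,\Gamma(y)\,\frac{y_+y_-}{y}\,\delta_R(z/y).
\eeq
The true structure functions satisfy Eq.~(\ref{Sdecay}), and so does the $M_h$-independent part of the formula. Up to $O(1/Q^4)$, therefore,
\beq\label{mismatch}
\Delta_h-\Gamma\otimes\Delta_R=\int\frac{dy}{y}\,\Gamma(y)\left(1-\frac{y_+y_-}{y}\right)\delta_R(z/y).
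\eeq

Denote by $[\,\cdot\,]$ the integral over $z>z_0$, for any fixed $z_0>0$. The right-hand side gives
\beq
\int dz'\,\delta_R(z')\int_{y>z_0/z'}dy\,\Gamma(y)\left(1-\frac{y_+y_-}{y}\right).
\eeq
The factor in brackets is positive and increases with $y$. Its mean over $y>z_0/z'$ is thus at least its mean over the full range,
\beq
c=1-\frac{y_+y_-}{y_+-y_-}\,\ln\frac{y_+}{y_-}\;>0 .
\eeq
Suppose that $\delta_R$ has a fixed sign, as it does for falling parton densities and positive fragmentation functions. Then, to order $1/Q^2$,
\beq\label{bound}
\big|[\Delta_h]\big|+\big|[\Gamma\otimes\Delta_R]\big|\;\ge\;c\,\big|[\Gamma\otimes\delta_R]\big| .
\eeq

For $K_S\to\pi^+\pi^-$ we have $y_+=0.914$ and $y_-=0.086$, so $c>0.77$. \emph{The terms omitted for the kaon and for its decay pions, taken together, are at least three quarters of the correction retained for the kaon.} Adding higher-order massless terms to the formula does not change this, since they cancel in Eq.~(\ref{mismatch}). The objection of CL is thus correct, and the Ward identity verified in Ref.~\cite{GA} does not answer it.

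We can also see why the obstruction found by CL does not affect Eq.~(\ref{main}). The fragmenting quark certainly has a virtuality of at least $M_h^2/z$. But the virtuality belongs to the whole jet and is unchanged when the hadron decays, whereas $M_h^2/z$ changes. Its effects are therefore dynamical, and must be treated together with the quark--gluon correlators. In the kinematic part the partons entering and leaving the hard scattering are massless and on shell, which is just what CL found that gauge invariance allows. The arbitrary virtuality parameter that they noted in the GEACM formula has also gone.

Finally, consider a multiplicity $\mathcal M$, with the Georgi--Politzer corrections included in the inclusive denominator. For a single flavour at lowest order, Eq.~(\ref{first}) gives
\beq
\mathcal M(x,z_h)=D(z_h)-\frac{x^2M^2}{Q^2}\left[1+\frac{1}{f(x)}\int_x^1\frac{dt}{t}\,f(t)\right]\frac{d\,[z_hD(z_h)]}{dz_h}+O(1/Q^4).
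\eeq
At $x=0.1$ and $Q^2=2$~GeV$^2$ the expansion parameter is about $0.004$. The GEACM parameter $M_h^2/(z_hQ^2)$ for a kaon with $z_h=0.3$ is about $0.4$. A large power correction to kaon multiplicities in this region is not excluded, but it would have to be dynamical.

\section{Conclusions}

Kinematic mass corrections to the $z_h$-distributions of unpolarized SIDIS can be defined, and calculated, as completely as those of inclusive DIS. Consistency with mixtures of targets and with decays leaves a single formula, Eq.~(\ref{main}). It is gauge invariant, exact in both masses and valid at every order in $\alpha_s$. To order $1/Q^2$ it reduces to Eqs.~(\ref{first})--(\ref{V}), which contain no $M_h$ and which we have made explicit at NLO. CL were right that the GEACM formula omits terms as large as those it retains, and Eq.~(\ref{bound}) quantifies this. The difficulties they met do not, however, prevent a consistent treatment.

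The result shares the limitations of the Georgi--Politzer formula. It does not determine the dynamical $1/Q^2$ terms, which may be as large as the kinematic ones or larger. Nor does it vanish exactly at the boundary of phase space. We have not treated the $M_h$-dependence of distributions differential in transverse momentum, and we have made no comparison with data.

\begin{thebibliography}{99}
\bibitem{Nachtmann} O.~Nachtmann, Nucl. Phys. B \textbf{63}, 237 (1973).
\bibitem{GP} H.~Georgi and H.~D.~Politzer, Phys. Rev. D \textbf{14}, 1829 (1976).
\bibitem{Schienbein} I.~Schienbein \emph{et al.}, J. Phys. G \textbf{35}, 053101 (2008), arXiv:0709.1775.
\bibitem{EFP} R.~K.~Ellis, W.~Furmanski and R.~Petronzio, Nucl. Phys. B \textbf{212}, 29 (1983).
\bibitem{DLM} U.~D'Alesio, E.~Leader and F.~Murgia, Phys. Rev. D \textbf{81}, 036010 (2010), arXiv:0909.5650.
\bibitem{Albino} S.~Albino, B.~A.~Kniehl, G.~Kramer and C.~Sandoval, Phys. Rev. D \textbf{75}, 034018 (2007).
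\bibitem{AHM} A.~Accardi, T.~Hobbs and W.~Melnitchouk, JHEP \textbf{11}, 084 (2009), arXiv:0907.2395.
\bibitem{GEACM} J.~V.~Guerrero, J.~J.~Ethier, A.~Accardi, S.~W.~Casper and W.~Melnitchouk, JHEP \textbf{09}, 169 (2015), arXiv:1505.02739.
\bibitem{CL} E.~Christova and E.~Leader, arXiv:1609.05816.
\bibitem{GA} J.~V.~Guerrero and A.~Accardi, Phys. Rev. D \textbf{97}, 114012 (2018), arXiv:1711.04346.
\bibitem{PV} S.~Pilo\~neta and A.~Vladimirov, arXiv:2510.14496.
\bibitem{BP} I.~Balitsky and A.~Prokudin, arXiv:2601.18882.
\bibitem{NNLO} L.~Bonino, T.~Gehrmann and G.~Stagnitto, Phys. Rev. Lett. \textbf{132}, 251901 (2024); S.~Goyal, S.~Moch, V.~Pathak, N.~Rana and V.~Ravindran, Phys. Rev. Lett. \textbf{132}, 251902 (2024).
\bibitem{N3LO} L.~Dong, S.~Fang, J.~Gao, H.~T.~Li, D.~Y.~Shao, H.~X.~Zhu and Y.~J.~Zhu, arXiv:2603.29673.
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Nucl. Phys. B \textbf{194}, 445 (1982).
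\bibitem{Collins} J.~Collins, \emph{Foundations of Perturbative QCD} (Cambridge University Press, 2011).
\bibitem{Zavada} P.~Zavada, Phys. Rev. D \textbf{55}, 4290 (1997).
\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Nucl. Phys. B \textbf{311}, 541 (1989).
\bibitem{CHK} A.~G.~Carlson, J.~E.~Hooper and D.~T.~King, Phil. Mag. \textbf{41}, 701 (1950).
\bibitem{AEMP} G.~Altarelli, R.~K.~Ellis, G.~Martinelli and S.-Y.~Pi, Nucl. Phys. B \textbf{160}, 301 (1979).
\bibitem{Mendez} A.~M\'endez, Nucl. Phys. B \textbf{145}, 199 (1978).
\bibitem{BBDM} A.~Bacchetta, D.~Boer, M.~Diehl and P.~J.~Mulders, JHEP \textbf{08}, 023 (2008), arXiv:0803.0227.
\end{thebibliography}

\end{document}
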